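\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathfrak M}
\newcommand{\bu}{\bm u}
\newcommand{\bmu}{\bm\mu}
\newcommand{\be}{\bm e}
\newcommand{\deln}{\partial_{\mathbf n}}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
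\DeclareMathOperator{\dist}{dist}

\title{\sc A short proof of the existence of robust exponential attractors for the Cahn--Hilliard equation with kinetic rate dependent dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garcke, Knopf and Yayla (Nonlinear Anal., 2022) proved that the Cahn--Hilliard equation with kinetic rate dependent dynamic boundary conditions has a family of exponential attractors which is robust as the kinetic rate $1/L$ tends to infinity. We give a short proof of this theorem. A counting argument shows that the estimate which gives uniqueness of weak solutions also gives finite dimensionality. Neither higher order spatial estimates nor a Lipschitz smoothing estimate for differences of solutions are required. The attractors are defined directly in continuous time, as closures of countably many orbits. The proof needs no compatibility condition between the bulk and the surface potential, and any prescribed H\"older exponent below $1/4$ can be attained at $L=0$.
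\end{abstract}

{\small
\noindent\textbf{Keywords:} Cahn--Hilliard equation, dynamic boundary conditions, exponential attractors, robustness.\\[1ex]
\textbf{MSC classification:} 35B40, 35B41, 35K35, 35K61, 37L30.}

\setlength\parindent{0ex}
\setlength\parskip{1ex}

\section{Introduction}

The Cahn--Hilliard equation models phase separation of a binary mixture in a container $\Omega$. If the mixture interacts with the wall $\Gamma=\partial\Omega$, its free energy has a bulk part and a surface part,
\begin{equation}\label{EN}
E(u,v)=\int_\Omega\Big(\tfrac12|\nabla u|^2+F(u)\Big)+\int_\Gamma\Big(\tfrac12|\nabla_\Gamma v|^2+G(v)\Big).
\end{equation}
Here $u$ is the phase field, $v$ is its trace, and $F,G$ are typically double-well potentials. We study the system
\begin{subequations}\label{CH}
\begin{alignat}{3}
&\partial_t u=\Delta\mu, &\qquad&\mu=-\Delta u+F'(u) &\qquad&\text{in }\Omega\times(0,\infty),\\
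&\partial_t v=\Delta_\Gamma\theta-\beta\deln\mu, &&\theta=-\Delta_\Gamma v+G'(v)+\deln u &&\text{on }\Gamma\times(0,\infty),\\
&u|_\Gamma=v, &&L\deln\mu=\beta\theta-\mu &&\text{on }\Gamma\times(0,\infty),
\end{alignat}
\end{subequations}
with $\beta>0$ and $L\ge0$. As in \cite{GKY}, the other physical constants are normalized to one. Solutions dissipate $E$ and conserve the mass $\beta\int_\Omega u+\int_\Gamma v$.

\paragraph{The cases $L=0$ (GMS model) and $L>0$ (KLLM model).}
For $L=0$, the chemical potentials $\mu$ and $\theta$ are in equilibrium on the wall. This is the model of Goldstein, Miranville and Schimperna \cite{GMS}. Finite kinetic rates $1/L$ were introduced by Knopf, Lam, Liu and Metzger \cite{KLLM}, who proved well-posedness and convergence as $L\to0$ on bounded time intervals.

The long-time dynamics of the two models were compared by Garcke, Knopf and Yayla \cite{GKY}. Assuming $F=\beta G$, they constructed exponential attractors $\MM^L$, $L\in[0,1]$, whose dimension and rate of attraction are controlled uniformly in $L$, and whose Hausdorff distance from $\MM^0$ in the energy space is at most $C(L^{1/6}+L^{\gamma/4})$ for some $\gamma\in(0,1)$ \cite[Thm.~6.5]{GKY}. This is the result we reprove. Our version, Theorem~\ref{THM:MAIN}, does not assume $F=\beta G$ and gives the bound $CL^{\gamma/4}$ for any prescribed $\gamma\in(0,1)$.

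\paragraph{Contents of this paper.}
Section~\ref{SEC:PRE} fixes the setting, and Section~\ref{SEC:EST} derives the estimates for \eqref{CH}. Section~\ref{SEC:ABS} checks that the particular absorbing set used in \cite{GKY} is admissible in our theorem, and recovers the stability of the global attractor \cite[Thm.~5.4]{GKY}. Section~\ref{SEC:EXP} contains the counting argument and the construction of the attractors, neither of which uses Section~\ref{SEC:ABS}.

\paragraph{Comparison with the original proof.}
The proof in \cite{GKY} combines an $H^3$ bound for solutions, an absorbing set obtained from the analysis of stationary points and limit sets, the convergence rate of \cite{KLLM}, and a Lipschitz estimate from $(H^1)'$ to $H^1$ for differences of solutions. The last of these is where $F=\beta G$ enters. A theorem of Efendiev, Miranville and Zelik \cite[Thm.~4.4]{EMZ} then provides attractors in discrete time and in a weak metric, which are transferred to continuous time and to $H^1$.

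The main simplification is that the Lipschitz estimate can be dropped. The uniqueness estimate bounds the $H^1$ norm of a difference on average in time. Given finitely many nearby solutions, there is therefore one time at which half of them lie in a small $H^1$ ball, and Rellich's theorem limits how many of these can be separated (Lemma~\ref{LEM:COUNT}). In addition, semiconvexity of $E$ replaces the $H^3$ bound, and a sublevel set of $E$ serves as an invariant absorbing set for all $L$ at once. No attractor theorem or convergence rate is quoted. Beyond textbook facts, the construction uses only the well-posedness result that defines the semigroups and a classical boundary estimate for the Laplacian.

\paragraph{Related results and origin of the ideas.}
The dual norms, inequality \eqref{J:2} and Lemma~\ref{LEM:DIFF} are taken from \cite{KLLM,GKY} and reproved here. The bound \eqref{SPEED} is the usual regularizing effect of gradient flows \cite{Brezis} and also appears in \cite{GKY}. Estimate \eqref{J:3} is of the type known from the penalty method \cite{Babuska}, and Lemma~\ref{LEM:LIMIT} is a variant of \cite[Thm.~4.1]{KLLM}. Exponential attractors have been built from successive finite nets since \cite{EFNT}; see \cite{Prazak,CS} for formulations by covering conditions. The idea of reusing the nets of the limit problem up to a time of order $\ln(1/L)$ comes from \cite{EMZ}.

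Time-integrated difference estimates are also the basis of the method of short trajectories \cite{MP}, which usually supplements them with a bound on the time derivative of the difference and the Aubin--Lions lemma. Pra\v z\'ak, Priyasad and Zelina \cite{PPZ} recently used short trajectories to obtain finite-dimensional attractors for nonsmooth reaction-diffusion equations. Lemma~\ref{LEM:COUNT} is close in spirit to these works, and we claim no priority for the counting principle as such. For the long-time behavior of variants of \eqref{CH} with singular potentials or convection, see \cite{LvWu,KPSY}.

\section{Preliminaries and basic tools}\label{SEC:PRE}

\paragraph{Notation.}
\begin{enumerate}[label=(N\arabic*)]
\item We set $\LL^2=L^2(\Omega)\times L^2(\Gamma)$ and $\HH^j=H^j(\Omega)\times H^j(\Gamma)$. Pairs are denoted by single letters, $z=(z_\Omega,z_\Gamma)$. The inner product and the norm of $\LL^2$ are $(\cdot,\cdot)$ and $\norm{\cdot}$.
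\item We write $\dist(A,B)=\sup_{a\in A}\inf_{b\in B}\norm{a-b}_{\HH^1}$ and $\dist_{\rm sym}(A,B)=\max\{\dist(A,B),\dist(B,A)\}$. If $n_r(A)$ is the least number of closed $\HH^1$ balls of radius $r$ covering $A$, then $\dim_{\rm frac}A=\limsup_{r\to0}\ln n_r(A)/\ln(1/r)$.
\item The letter $C$ denotes positive constants that never depend on $L\in[0,1]$, on time, or on the individual solutions under consideration.
\end{enumerate}

\paragraph{Assumptions.}
The following are the general assumptions of \cite{GKY}. They are in force throughout.
\begin{enumerate}[label=(A\arabic*)]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with $C^3$ boundary $\Gamma$.
\item The weight $\beta>0$ and the mass $m\in\R$ are fixed.
\item There are $2<p\le4$, $q>2$ and $c,C>0$ such that, for $(\Phi,r)=(F,p)$ and $(\Phi,r)=(G,q)$, we have $0\le\Phi=\Phi_1+\Phi_2$ with $\Phi_1,\Phi_2\in C^2(\R)$, $\Phi_1\ge0$, $\Phi_2'$ Lipschitz, and, for all $s\in\R$,
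\begin{gather*}
c|s|^r-C\le\Phi(s)\le C(1+|s|^r),\qquad c|s|^{r-1}-C\le|\Phi'(s)|\le C(1+|s|^{r-1}),\\
0\le\Phi_1''(s)\le C(1+|s|^{r-2}).
\end{gather*}
In particular, $F'',G''\ge-\lambda$ for some $\lambda\ge0$.
\end{enumerate}

\paragraph{Preliminaries.}
\begin{enumerate}[label=(P\arabic*)]
\item Let $\be=(\beta,1)$ and $\VV=\{x\in\HH^1: x_\Omega|_\Gamma=x_\Gamma\}$. The phase space is $\WW_m=\{x\in\VV:(x,\be)=m\}$ with the $\HH^1$ metric. Differences of its elements belong to $\WW_0$.

\item For $y,z\in\HH^1$ and $L>0$, let $[z]=\beta z_\Gamma-z_\Omega|_\Gamma$ and
\[
a_0(y,z)=\int_\Omega\nabla y_\Omega\cdot\nabla z_\Omega+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma,\qquad
a_L(y,z)=a_0(y,z)+\frac1L\int_\Gamma[y][z].
\]
We put $\XX_L=\HH^1$ for $L>0$ and $\XX_0=\{z\in\HH^1:[z]=0\}$. The seminorm $\norm{z}_L=a_L(z,z)^{1/2}$ on $\XX_L$ vanishes exactly on $\R\be$. Let $\ZZ_L=\{z\in\XX_L:(z,\be)=0\}$. For $0\le\ell\le L\le1$, we have $\ZZ_\ell\subset\ZZ_L$ and
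\begin{equation}\label{POINC}
\norm{z}_L\le\norm{z}_\ell\quad(z\in\ZZ_\ell),\qquad\quad \norm{z}_{\HH^1}\le C\norm{z}_L\quad(z\in\ZZ_L).
\end{equation}
The first inequality is immediate. It reduces the second to the case $L=1$, which is a Poincar\'e inequality and follows from Rellich's theorem in the usual way. Thus $(\ZZ_L,a_L)$ is a Hilbert space, and $(\ZZ_0,a_0)$ is a closed subspace of it.

\item For $\phi\in\WW_0$ and $L\in[0,1]$, the Riesz theorem defines $J_L\phi\in\ZZ_L$ by
\begin{equation}\label{DEF:J}
a_L(J_L\phi,z)=(\phi,z)\qquad\text{for all }z\in\ZZ_L.
\end{equation}
Both sides vanish for $z=\be$, so \eqref{DEF:J} holds for all $z\in\XX_L$. We set $\norm{\phi}_{L,*}=\norm{J_L\phi}_L$.

\item By (A3) and the Sobolev embeddings, $f(x)=(F'(x_\Omega),G'(x_\Gamma))$ is continuous from $\VV$ to $\LL^2$, and $E$ is bounded on bounded subsets of $\VV$. We write
\[
\inn{E'(x)}{\phi}=a_0(x,\phi)+(f(x),\phi),\qquad x,\phi\in\VV.
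\]
The sublevel sets of $E$ in $\WW_m$ are bounded in $\HH^1$. They are compact in $\LL^2$ by Rellich's theorem, weak lower semicontinuity and Fatou's lemma.

\item We use the Rellich--Ne\v cas estimate \cite[Thm.~4.24]{McLean}: if $g\in H^1(\Omega)$, $\Delta g\in L^2(\Omega)$ and $g|_\Gamma\in H^1(\Gamma)$, then the weak normal derivative of $g$ belongs to $L^2(\Gamma)$, and
\[
\norm{\deln g}_{L^2(\Gamma)}\le C\big(\norm{\Delta g}_{L^2(\Omega)}+\norm{g}_{H^1(\Omega)}+\norm{g}_{H^1(\Gamma)}\big).
\]
\end{enumerate}

\begin{lemma}[Inequalities for the dual norms]
For all $L\in[0,1]$ and $\phi\in\WW_0$,
\begin{align}
\norm{\phi}_{L,*}&\le C\norm{\phi},\label{J:1}\\
\norm{\phi}^2&\le C\norm{\phi}_{\HH^1}\norm{\phi}_{L,*},\label{J:2}\\
\norm{J_L\phi-J_0\phi}_L&\le C\sqrt L\,\norm{\phi}.\label{J:3}
\end{align}
Moreover, there is $k>0$ such that for all $L\in[0,1]$ and $x,y\in\WW_m$,
\begin{equation}\label{MONO}
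\inn{E'(x)-E'(y)}{x-y}\ge\tfrac12\norm{x-y}_{\HH^1}^2-k\norm{x-y}_{L,*}^2.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{J:1}, test \eqref{DEF:J} with $J_L\phi$ and use \eqref{POINC}. For \eqref{J:2}, test it with $z=(\beta\phi_\Omega,\phi_\Gamma)$. Then $(\phi,z)\ge\min\{\beta,1\}\norm{\phi}^2$, and $\norm{z}_L\le C\norm{\phi}_{\HH^1}$ because $[z]=0$.

For \eqref{J:3}, let $L>0$ and $g=(J_0\phi)_\Omega$. Then $-\Delta g=\phi_\Omega$ and $g|_\Gamma=\beta(J_0\phi)_\Gamma$. Since $\norm{J_0\phi}_{\HH^1}\le C\norm{\phi}$, (P5) gives $\norm{\deln g}_{L^2(\Gamma)}\le C\norm{\phi}$. Given $z\in\HH^1$, choose $\zeta\in H^1(\Omega)$ with trace $[z]$. Then $z+(\zeta,0)\in\XX_0$ is a test function for $J_0\phi$, and Green's formula yields
\[
a_L(J_L\phi-J_0\phi,z)=(\phi,z)-a_0(J_0\phi,z)=\int_\Omega(\nabla g\cdot\nabla\zeta-\phi_\Omega\zeta)=\int_\Gamma\deln g\,[z]\le C\sqrt L\,\norm{\phi}\norm{z}_L.
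\]
Now take $z=J_L\phi-J_0\phi$.

Finally, the left-hand side of \eqref{MONO} is at least $\norm{x-y}_{\HH^1}^2-(\lambda+1)\norm{x-y}^2$. So \eqref{MONO} follows from \eqref{J:2} and Young's inequality.
\end{proof}

\section{Well-posedness and estimates uniform in the kinetic rate}\label{SEC:EST}

The semigroups are defined by the following result of \cite[Sect.~3]{KLLM}; for $L=0$, see also \cite{GMS}. We state the evolution equation in integrated form.

\begin{proposition}[Weak well-posedness]
For $L\in[0,\infty)$ and $x\in\WW_m$, system \eqref{CH} has a unique weak solution $\bu=(u,v)$, $\bmu=(\mu,\theta)$ with $\bu(0)=x$. The function $\bu:[0,\infty)\to\WW_m$ is continuous in $\LL^2$, we have $\bmu\in L^2(0,T;\XX_L)$ for all $T>0$, and
\begin{subequations}\label{WF}
\begin{alignat}{2}
&(\bu(t)-\bu(s),z)=-\int_s^t a_L(\bmu,z)&\qquad&\text{for all }z\in\XX_L,\ 0\le s\le t,\label{WF:1}\\
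&(\bmu(t),\phi)=\inn{E'(\bu(t))}{\phi}&&\text{for a.e. }t>0\text{ and all }\phi\in\VV,\label{WF:2}\\
&E(\bu(t))+\frac12\int_0^t\norm{\bmu}_L^2\le E(x)&&\text{for all }t\ge0.\label{WF:3}
\end{alignat}
\end{subequations}
\end{proposition}

By uniqueness, $S^L(t)x=\bu(t)$ is a semigroup on $\WW_m$, so $E$ is nonincreasing along solutions. From now on, we subtract from $\bmu(t)$ the multiple of $\be$ that places it in $\ZZ_L$. This does not affect \eqref{WF:1} and \eqref{WF:3}, and \eqref{WF:2} remains true for $\phi\in\WW_0$. For $L\in[0,1]$, equation \eqref{WF:1} becomes
\begin{equation}\label{FLOW}
J_L\big(\bu(t)-\bu(s)\big)=-\int_s^t\bmu\qquad\text{in }\ZZ_L.
\end{equation}
All time derivatives below are thus derivatives of absolutely continuous curves in a Hilbert space.

\begin{lemma}[Differences of solutions]\label{LEM:DIFF}
Let $L\in[0,1]$, $x_1,x_2\in\WW_m$ and $w(t)=S^L(t)x_1-S^L(t)x_2$. Then
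\begin{equation}\label{DIFF}
\norm{w(t)}_{L,*}^2+\int_s^t\norm{w}_{\HH^1}^2\le e^{2k(t-s)}\norm{w(s)}_{L,*}^2\qquad\text{for }0\le s\le t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bmu_1,\bmu_2$ be the chemical potentials. By \eqref{FLOW}, \eqref{DEF:J}, \eqref{WF:2} and \eqref{MONO},
\[
\frac12\frac{\dd}{\dd t}\norm{w}_{L,*}^2=-a_L(J_Lw,\bmu_1-\bmu_2)=-(w,\bmu_1-\bmu_2)\le-\frac12\norm{w}_{\HH^1}^2+k\norm{w}_{L,*}^2.
\]
Gronwall's lemma gives \eqref{DIFF}.
\end{proof}

\begin{definition}
A set $\KK\subset\WW_m$ is \emph{uniformly absorbing} if for every bounded $D\subset\WW_m$ there is $t_D\ge0$ such that $S^L(t)D\subset\KK$ for all $t\ge t_D$ and all $L\in[0,1]$.
\end{definition}

\begin{lemma}[Uniform dissipativity]\label{LEM:ABS}
There is $R>0$ such that $\BB=\{x\in\WW_m:E(x)\le R\}$ is uniformly absorbing. This set is forward invariant under every $S^L$.
\end{lemma}

\begin{proof}
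Let $\bar x$ be the constant element of $\WW_m$. Using $F'',G''\ge-\lambda$ and \eqref{WF:2}, and then \eqref{POINC}, we find at almost every time
\[
E(\bu)\le E(\bar x)+(\bmu,\bu-\bar x)+\tfrac\lambda2\norm{\bu-\bar x}^2\le E(\bar x)+\tfrac14\norm{\bmu}_L^2+C\norm{\bu-\bar x}^2.
\]
As $p,q>2$, the last term is at most $\frac12E(\bu)+C$. Hence $E(\bu)\le R_0+\frac12\norm{\bmu}_L^2$, with $R_0$ independent of $L$ and of the solution. We average over $(0,t)$ and use the monotonicity of the energy and \eqref{WF:3} to obtain
\[
E(S^L(t)x)\le R_0+E(x)/t.
\]
So $R=R_0+1$ is suitable. Forward invariance follows from \eqref{WF:3}.
\end{proof}

After one unit of time, the dual norm controls the $\HH^1$ distance between solutions starting in $\BB$.

\begin{lemma}[H\"older estimates]\label{LEM:HOLD}
For $x,y\in\BB$, $0\le\ell\le L\le1$ and $s,t\ge1$,
\begin{align}
\norm{S^L(t)x-S^\ell(s)y}_{\HH^1}^2&\le C\norm{S^L(t)x-S^\ell(s)y}_{L,*},\label{UP}\\
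\norm{S^L(t)x-S^L(s)x}_{\HH^1}^2&\le C|t-s|.\label{TIME}
\end{align}
Moreover, $S^L(t)\BB$ is compact in $\HH^1$ for $t\ge1$, and each $S^L(h)$, $h\ge0$, is $\HH^1$-continuous on $S^L(1)\BB$.
\end{lemma}

\begin{proof}
Let $\bmu$ be the chemical potential of $S^L(\cdot)x$. Apply \eqref{DIFF} to the data $S^L(h)x$ and $x$, divide by $h^2$, and let $h\to0$. By \eqref{FLOW}, this gives $\norm{\bmu(t)}_L^2\le e^{2k(t-r)}\norm{\bmu(r)}_L^2$ whenever $r<t$ are Lebesgue points of $\bmu$. Integrating over $r\in(t-1,t)$ and using \eqref{WF:3}, we get
\begin{equation}\label{SPEED}
\norm{\bmu(t)}_L^2\le2e^{2k}R\qquad\text{for a.e. }t\ge1.
\end{equation}
By \eqref{POINC}, the chemical potential $\tilde\bmu$ of $S^\ell(\cdot)y$ satisfies the same bound in $\norm{\cdot}_L$. For $w=S^L(t)x-S^\ell(s)y$ and almost all $s,t\ge1$, inequality \eqref{MONO} now yields
\[
\tfrac12\norm{w}_{\HH^1}^2\le a_L\big(J_Lw,\bmu(t)-\tilde\bmu(s)\big)+k\norm{w}_{L,*}^2\le C\norm{w}_{L,*},
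\]
where we also used \eqref{J:1} and the boundedness of $\BB$. Since $w$ is $\LL^2$-continuous in $(s,t)$, the right-hand side is continuous and the left-hand side is lower semicontinuous. So \eqref{UP} holds for all $s,t\ge1$. Estimate \eqref{TIME} follows from \eqref{UP}, \eqref{FLOW} and \eqref{SPEED}.

By \eqref{UP}, \eqref{DIFF} and \eqref{J:1}, we have $\norm{S^L(h)x-S^L(h)y}_{\HH^1}^2\le Ce^{kh}\norm{x-y}$ if $x,y\in\BB$ and $h\ge1$, and also if $x,y\in S^L(1)\BB$ and $h\ge0$. As $\BB$ is compact in $\LL^2$, the last two assertions follow.
\end{proof}

\begin{lemma}[The limit $L\to0$]\label{LEM:LIMIT}
For $x\in\BB$, $L\in[0,1]$ and $t\ge1$,
\begin{equation}\label{LIMIT}
\norm{S^L(t)x-S^0(t)x}_{\HH^1}\le Ce^{kt/2}L^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w(t)=S^L(t)x-S^0(t)x$, and let $\bmu^L,\bmu^0$ be the chemical potentials. By \eqref{DEF:J}, we have $J_0=PJ_L$, where $P$ is the orthogonal projection of $\ZZ_L$ onto $\ZZ_0$. Hence \eqref{FLOW} gives $J_0w(t)=-\int_0^t(P\bmu^L-\bmu^0)$. Using \eqref{MONO} with $L=0$ and \eqref{J:3}, we obtain
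\begin{align*}
\frac12\frac{\dd}{\dd t}\norm{w}_{0,*}^2&=-a_L(J_0w,\bmu^L-\bmu^0)=-(w,\bmu^L-\bmu^0)+a_L(J_Lw-J_0w,\bmu^L)\\
&\le-\tfrac12\norm{w}_{\HH^1}^2+k\norm{w}_{0,*}^2+C\sqrt L\,\norm{w}\norm{\bmu^L}_L\le k\norm{w}_{0,*}^2+CL\norm{\bmu^L}_L^2.
\end{align*}
Since $w(0)=0$ and $\int_0^\infty\norm{\bmu^L}_L^2\le2R$, it follows that $\norm{w(t)}_{0,*}\le Ce^{kt}\sqrt L$. By \eqref{J:3} again,
\[
\norm{w(t)}_{L,*}\le\norm{w(t)}_{0,*}+C\sqrt L\,\norm{w(t)}\le Ce^{kt}\sqrt L,
\]
and \eqref{UP} gives the claim.
\end{proof}

\section{Absorbing sets and stability of the global attractor}\label{SEC:ABS}

Our exponential attractors can be placed in any closed uniformly absorbing set, for example in $\BB$. In \cite{GKY}, they are placed in the set
\[
\KK_m=\overline{\bigcup_{L\ge0}\ \bigcup_{t\ge1}S^L(t)(\mathcal U\cap\WW_m)}^{\,\HH^1},
\]
where $\mathcal U$ is a bounded open subset of $\HH^2$ containing all stationary points. These are the points $x\in\WW_m$ for which $E'(x)$ vanishes on $\WW_0$. The only purpose of the next lemma is to cover this choice. Since $\mathcal U$ is defined in $\HH^2$, it uses linear elliptic regularity \cite[Thm.~3.3]{KL}: if $y\in\VV$ and $g\in\LL^2$ satisfy $a_0(y,\phi)=(g,\phi)$ for all $\phi\in\VV$, then $y\in\HH^2$ and
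\begin{equation}\label{ELL}
\norm{y}_{\HH^2}\le C(\norm{g}+\norm{y}).
\end{equation}

\begin{lemma}\label{LEM:KM}
The set $\KK_m$ is closed, bounded and uniformly absorbing.
\end{lemma}

\begin{proof}
It is closed by definition, and bounded by \eqref{WF:3} and (P4). We claim that there is $\varepsilon>0$ with the following property: if $x\in\BB$ and $E'(x)=(z,\cdot)$ on $\WW_0$ with $\norm{z}\le\varepsilon$, then $x\in\mathcal U$.

Otherwise, there are such pairs $(x_j,z_j)$ with $\norm{z_j}\to0$ and $x_j\notin\mathcal U$. Along a subsequence, $x_j\to x\in\BB$ in $\LL^2$. By \eqref{MONO} and \eqref{J:1}, this subsequence is Cauchy in $\HH^1$, so $f(x_j)\to f(x)$ in $\LL^2$ and $x$ is stationary. As $\WW_0$ is the kernel of $(\be,\cdot)$ in $\VV$, there are $c_j\in\R$ with
\[
a_0(x_j,\phi)=(z_j+c_j\be-f(x_j),\phi)\qquad\text{for all }\phi\in\VV.
\]
Taking $\phi=(1,1)$ shows that $c_j$ converges. By \eqref{ELL}, $x_j\to x\in\mathcal U$ in $\HH^2$, a contradiction.

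Now let $x\in\BB$, $L\in[0,1]$ and $T>0$. By \eqref{WF:3} and \eqref{POINC}, there is $s\in(0,T)$ at which \eqref{WF:2} holds and $\norm{\bmu(s)}^2\le CR/T$. If $T\ge CR/\varepsilon^2$, then $S^L(s)x\in\mathcal U$. Hence $S^L(t)\BB\subset\KK_m$ for all $t\ge T+1$, and Lemma~\ref{LEM:ABS} finishes the proof.
\end{proof}

The estimates of Section~\ref{SEC:EST} also give \cite[Thm.~5.4]{GKY}, without analyticity or compatibility of the potentials.

\begin{corollary}[Stability of the global attractor]
For $L\in[0,1]$, the set $\mathcal A^L=\bigcap_{t\ge1}S^L(t)\BB$ is the global attractor of $S^L$ in $\WW_m$, and $\dist(\mathcal A^L,\mathcal A^0)\to0$ as $L\to0$.
\end{corollary}

\begin{proof}
The sets $S^L(t)\BB$, $t\ge1$, are compact and decreasing. So $\mathcal A^L$ is nonempty and compact, and it attracts $\BB$ and hence every bounded set. It is invariant because continuous maps commute with decreasing intersections of compact sets. By \eqref{LIMIT}, $\dist(\mathcal A^L,\mathcal A^0)\le Ce^{kt/2}L^{1/4}+\dist(S^0(t)\BB,\mathcal A^0)$ for all $t\ge1$. Let first $L\to0$ and then $t\to\infty$.
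\end{proof}

\section{Construction of a robust family of exponential attractors}\label{SEC:EXP}

\begin{definition}[Exponential attractors]
An exponential attractor for $S^L$ is a nonempty compact set $\MM\subset\WW_m$ of finite fractal dimension such that $S^L(t)\MM\subset\MM$ for all $t\ge0$, and $\dist(S^L(t)D,\MM)$ decays exponentially in $t$ for every bounded $D\subset\WW_m$.
\end{definition}

\subsection{Approximation by finitely many solutions}

The next lemma replaces the smoothing estimate for differences. It uses only \eqref{DIFF}, \eqref{J:1} and Rellich's theorem.

\begin{lemma}[Counting lemma]\label{LEM:COUNT}
For every $\rho\in(0,1)$ there is an integer $N$ such that the following holds for all $L\in[0,1]$ and $r>0$, with closed balls taken in $\norm{\cdot}_{L,*}$. If $A\subset\WW_m$ lies in the ball of radius $r$ about some $x_0\in\WW_m$, then $S^L(1)A$ is covered by at most $N$ balls of radius $\rho r$ with centers in $S^L(1)A$.
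\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n\in A$ be points whose images under $S^L(1)$ have mutual distances greater than $\rho r$. It suffices to bound $n$, since a maximal such family provides the covering. Put
\[
w_i(t)=r^{-1}\big(S^L(t)x_i-S^L(t)x_0\big).
\]
Solutions that are separated at time $1$ were separated at all earlier times. Indeed, \eqref{DIFF} gives $\norm{w_i(t)-w_j(t)}_{L,*}\ge\rho e^{-k}$ for $i\ne j$ and $t\in[0,1]$. By \eqref{J:1},
\begin{equation}\label{SEP}
\norm{w_i(t)-w_j(t)}\ge\delta:=\rho e^{-k}/C\qquad\text{for all }i\ne j\text{ and all }t\in[0,1].
\end{equation}
On the other hand, \eqref{DIFF} gives
\[
\int_0^1\sum_{i=1}^n\norm{w_i}_{\HH^1}^2\le ne^{2k}.
\]
Choose $t\in[0,1]$ at which the sum is at most $ne^{2k}$. Then at least $n/2$ of the points $w_i(t)$ lie in the set $\{z:\norm{z}_{\HH^1}^2\le2e^{2k}\}$. By Rellich's theorem, this set is covered by finitely many, say $N'$, $\LL^2$ balls of radius $\delta/3$. By \eqref{SEP}, each of them contains at most one $w_i(t)$. Hence $n\le N:=2N'$.
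\end{proof}

\begin{corollary}\label{COR:NET}
For every $\alpha>0$ there are $N$ and $C$ such that, for all $L\in[0,1]$ and all integers $n\ge1$, some set $Y_n^L\subset\BB$ with at most $N^n$ elements satisfies
\begin{equation}\label{NET}
\min_{y\in Y_n^L}\ \sup_{t\in[n,n+1]}\norm{S^L(t)x-S^L(t)y}_{\HH^1}\le Ce^{-\alpha n}\qquad\text{for all }x\in\BB.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{J:1}, the diameter of $\BB$ in $\norm{\cdot}_{L,*}$ is at most some $r_0$ independent of $L$. Applying Lemma~\ref{LEM:COUNT} inductively with $\rho=e^{-2\alpha}$, we cover $S^L(n)\BB$ by at most $N^n$ balls of radius $r_0e^{-2\alpha n}$ with centers in $S^L(n)\BB$. Let $Y_n^L$ consist of one preimage in $\BB$ of each center. Then \eqref{NET} follows from \eqref{DIFF} and \eqref{UP}.
\end{proof}

\subsection{The robust family}

\begin{theorem}[Robust exponential attractors]\label{THM:MAIN}
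Assume \textup{(A1)--(A3)}. Let $\gamma\in(0,1)$, and let $\KK\subset\WW_m$ be closed and uniformly absorbing. Then the semigroups $S^L$, $L\in[0,1]$, have exponential attractors $\MM^L\subset\KK$ with the following properties in the $\HH^1$ metric. All constants are independent of $L$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim_{\rm frac}\MM^L\le C_1$.
\item $\dist_{\rm sym}(\MM^L,\MM^0)\le C_2L^{\gamma/4}$.
\item There is $\alpha>0$ such that, for every bounded $D\subset\WW_m$ and some constant $C_D$,
\[
\dist(S^L(t)D,\MM^L)\le C_De^{-\alpha t}\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{theorem}

By Lemma~\ref{LEM:KM}, we may take $\KK=D=\KK_m$. This gives every assertion of \cite[Thm.~6.5]{GKY}.

\begin{proof}
Fix an integer $n_0\ge1$ such that $S^L(t)\BB\subset\KK$ for all $t\ge n_0$ and $L\in[0,1]$. Constants may now depend on $n_0$ and $\gamma$. We set
\[
\alpha=\frac{k\gamma}{2(1-\gamma)},\qquad \tau=\tau(L)=n_0+\frac{1-\gamma}{2k}\ln\frac1L\quad(0<L\le1).
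\]
Both $e^{-\alpha\tau}$ and $e^{k\tau/2}L^{1/4}$ are constant multiples of $L^{\gamma/4}$. Thus \eqref{LIMIT} implies
\begin{equation}\label{CLOSE}
\norm{S^L(t)x-S^0(t)x}_{\HH^1}\le Ce^{-\alpha\tau}\qquad\text{for }x\in\BB,\ 1\le t\le\tau+1.
\end{equation}

\textit{Step 1: Definition of the attractors.}
Take the sets $Y_n^L$ from Corollary~\ref{COR:NET}. If $L>0$ and $n\le\tau$, then \eqref{CLOSE} and the triangle inequality show that \eqref{NET} also holds for $S^L$ with $Y_n^0$ in place of $Y_n^L$, after enlarging $C$ once. We may therefore assume that
\begin{equation}\label{SAME}
Y_n^L=Y_n^0\qquad\text{whenever }n\le\tau(L).
\end{equation}
Let $\MM^L$ be the closure in $\HH^1$ of
\[
\mathcal O^L=\big\{S^L(t)y:\ n\ge n_0,\ y\in Y_n^L,\ t\ge n\big\}.
\]
The set $\mathcal O^L$ is forward invariant and lies in $S^L(n_0)\BB\subset\KK$. By Lemma~\ref{LEM:HOLD}, $S^L(n_0)\BB$ is compact and the semigroup acts continuously on it. Hence $\MM^L$ is a compact, forward invariant subset of $\KK$.

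\textit{Step 2: Attraction.}
Estimate \eqref{NET} with $n=\lfloor t\rfloor$ gives
\begin{equation}\label{ATTR}
\dist(S^L(t)\BB,\MM^L)\le Ce^{-\alpha t}\qquad\text{for }t\ge n_0.
\end{equation}
Given a bounded set $D$, choose $t_D$ with $S^L(t_D)D\subset\BB$ for all $L\in[0,1]$. Then \eqref{ATTR} proves (c) for $t\ge t_D+n_0$. For smaller $t$, it suffices to note that $S^L(t)D$ and $\MM^L$ are bounded uniformly in $L$ and $t$, by \eqref{WF:3}.

\textit{Step 3: Dimension.}
Let $j>n_0$ be an integer. The points of $\mathcal O^L$ with $t\ge j$ lie in $S^L(j)\BB$, which by \eqref{NET} is covered by $N^j$ balls of radius $Ce^{-\alpha j}$. The other points lie on the arcs $\{S^L(t)y:1\le t\le j\}$ with $y\in Y_n^L$ and $n<j$. There are at most $jN^j$ such arcs, and by \eqref{TIME} each is covered by at most $je^{2\alpha j}$ balls of radius $Ce^{-\alpha j}$. So at most $2j^2N^je^{2\alpha j}$ closed balls of this radius cover $\MM^L$. Letting $j\to\infty$ gives (a) with $C_1=2+\alpha^{-1}\ln N$.

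\textit{Step 4: Robustness.}
Let $L>0$, and let $(\ell,\ell')$ be either $(L,0)$ or $(0,L)$. Consider a point $\xi=S^\ell(t)y\in\mathcal O^\ell$, where $y\in Y_n^\ell$ and $n_0\le n\le t$.

If $t\le\tau$, then $y\in Y_n^{\ell'}$ by \eqref{SAME}. Hence $S^{\ell'}(t)y$ belongs to $\MM^{\ell'}$, and by \eqref{CLOSE} it is within $Ce^{-\alpha\tau}$ of $\xi$.

If $t>\tau$, then $\xi=S^\ell(\tau)x$ for some $x\in\BB$. By \eqref{CLOSE}, $\xi$ is within $Ce^{-\alpha\tau}$ of $S^{\ell'}(\tau)x$. By \eqref{ATTR}, the latter point is within $Ce^{-\alpha\tau}$ of $\MM^{\ell'}$.

Passing to the closure, we obtain $\dist(\MM^\ell,\MM^{\ell'})\le Ce^{-\alpha\tau}\le CL^{\gamma/4}$ for both choices of $(\ell,\ell')$. This is (b).
\end{proof}

\end{document}
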